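\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Eigenvalues of Cayley Graphs]
{The Number of Eigenvalues of Cayley Graphs from Gauss Sums of Even Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Xiang and Yuan used index $4$ Gauss sums of order $p_1^m$ to construct Cayley graphs with at most five restricted eigenvalues, and found two strongly regular families among them. We prove that there is no third such family, that all but finitely many families have at least four restricted eigenvalues, and that for almost every prime $p_1$ the number is exactly five in every admissible characteristic. The last two results extend to every even index $w\geq 4$. The classification extends, with no exceptions, to every even index from $4$ to $100$.
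\end{abstract}

\maketitle

\section{Introduction}

A regular graph, neither complete nor edgeless, is {\it strongly regular} if the number of common neighbours of two distinct vertices depends only on whether they are adjacent. An eigenvalue is {\it restricted} if it has an eigenvector with coordinate sum zero. A regular graph is strongly regular exactly when it has two distinct restricted eigenvalues \cite{BH}. For a subset $D=-D$ of $\F_q^*$, the {\it Cayley graph} $\Cay(\F_q,D)$ joins $x$ to $y$ when $x-y\in D$. Its restricted eigenvalues are the sums $\psi(aD)=\sum_{x\in D}\psi(ax)$ with $a\neq0$, where $\psi$ is the canonical additive character of $\F_q$.

Let $q=p^f$ with $p$ prime, let $\gamma$ generate $\F_q^*$, and let $N\mid q-1$. The cosets $C_i=\gamma^i\langle\gamma^N\rangle$ are the {\it cyclotomic classes} of order $N$. For a single class the following classification is expected.

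\begin{conjecture}[Schmidt and White \cite{SW}]\label{conj}
Let $N>1$ divide $(q-1)/(p-1)$, and suppose that $-C_0=C_0$ and that $\Cay(\F_q,C_0)$ is strongly regular. Then $C_0\cup\{0\}$ is a subfield, or $-1$ is a power of $p$ modulo $N$, or the graph is one of eleven sporadic examples.
\end{conjecture}

Schmidt and White verified this by computer for $N\leq10^5$. They also proved it under the generalized Riemann hypothesis when $\langle p\rangle$ has index $2$ in $\Z_N^*$. For prime $N$ and index $2$, Aubry and Langevin \cite{AL} removed that hypothesis at the cost of one possible exception. The sporadic examples with $N$ prime and index greater than $2$ are $(p,N)=(7,37)$, of index $4$, and $(11,43)$, of index $6$.

We study a union of classes introduced by Feng and Xiang \cite{FX} in index $2$. Throughout the paper $p$ and $p_1$ are distinct primes, $N=p_1^m$, and
\begin{equation}\label{setting}
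\tf=\ord_{p_1}(p)>1\text{ is odd},\qquad w=\frac{p_1-1}{\tf}\geq4,\qquad f=\ord_N(p)=\tf p_1^{m-1}.
\end{equation}
The even number $w=[\Z_N^*:\langle p\rangle]$ is the {\it index}. Put
$$D=\bigcup_{i=0}^{p_1^{m-1}-1}C_i,$$
and let $\nu$ be the number of distinct restricted eigenvalues of $\Cay(\F_q,D)$. We shall see that $\nu$ depends only on the pair $(p,p_1)$.

For $w=4$, Ge, Xiang and Yuan \cite{GXY} proved that $\nu\leq5$, and that $\nu=2$ forces $p_1-1$ or $p_1-9$ to be a square. Their search over $p,p_1<10^4$ gave two pairs with $\nu=2$, namely $(3,13)$ and $(7,37)$. Wu \cite{Wu} proved that $\nu\leq w+1$ in general, and that strong regularity does not depend on $m$. Momihara \cite{Mo} obtained such families by using relative Gauss sums. The case $m=1$, $\nu=3$ belongs to the study of three-valued Gauss periods in \cite{FMX}.

Our first result replaces the upper bound by an equality for almost all $p_1$, uniformly in $p$ and $m$. Note that every prime $p_1>w+1$ with $p_1\equiv w+1\pmod{2w}$ occurs in (\ref{setting}).

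\begin{theorem}\label{generic}
For each even $w\geq4$ there is a set $\mathcal E_w$, of density zero among the primes, such that $\nu=w+1$ for every pair $(p,p_1)$ of index $w$ with $p_1\notin\mathcal E_w$.
\end{theorem}

The second result limits how small $\nu$ can be on the remaining primes.

\begin{theorem}\label{lower}
Let $w\geq4$ be even.
\begin{enumerate}
\item We have $\nu>\sqrt w+1$ for all but finitely many pairs $(p,p_1)$ of index $w$.
\item If $w$ is a power of $2$, then $\nu\geq w/2+2$ for all pairs of index $w$ with $p_1$ sufficiently large.
\end{enumerate}
The bounds implicit in both statements are effective.
\end{theorem}

The third result lists the strongly regular graphs, with no exceptions, over a wide range of indices. For $m=1$ it is Conjecture~\ref{conj} in that range.

\begin{theorem}\label{class}
Suppose that $w\leq100$ or that $\tf\geq\frac14(\log p_1)^4$. Then $\Cay(\F_q,D)$ is strongly regular if and only if $p_1=(p^{\tf}-1)/(p^a-1)$ for some $a\mid\tf$, or $(p,p_1)$ is $(7,37)$ or $(11,43)$.
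\end{theorem}

In the setting of \cite{GXY} these results read as follows.

\begin{corollary}\label{four}
Let $w=4$. Then $\Cay(\F_q,D)$ is strongly regular if and only if $(p,p_1)$ is $(3,13)$ or $(7,37)$. Only finitely many pairs have $\nu=3$. Outside a set of primes $p_1$ of density zero, $\nu=5$ for all $p$ and $m$.
\end{corollary}

Two natural statements remain unproved here. One is Conjecture~\ref{conj} for prime $N=p_1$ when $w>100$ and $\tf<\frac14(\log p_1)^4$. The other is that $\mathcal E_w$ can be taken finite.

We do not evaluate any Gauss sum in the proofs. We use only its valuations above $p$, which are controlled by the values $L(1,\chi)$ and are studied in Section 2. Theorems~\ref{generic} and~\ref{lower} are proved in Section 3. Theorem~\ref{class} is proved in Section 4. It is the only one of the three that relies on the computations published in \cite{La,SW,Wat}.

\section{Index $w$ Gauss sums}

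Write $\zeta_j=e^{2\pi i/j}$, $\zeta=\zeta_{p_1}$ and $n=w/2$. Let $H=\langle p\rangle\leq\Z_{p_1}^*$ and $G=\Z_{p_1}^*/H$. Let $K$ be the subfield of $\Q(\zeta)$ of degree $w$, with ring of integers $O_K$. Its automorphisms $\sigma_t$, $t\in G$, are induced by $\zeta\mapsto\zeta^t$. The field $K$ is totally imaginary because $-1\notin H$, and $p$ splits completely in it. With $\{x\}$ denoting the fractional part, put
$$S(t)=\sum_{h\in H}\Big(\Big\{\frac{th}{p_1}\Big\}-\frac12\Big)\quad(t\in G),\qquad d=2\max_{t\in G}|S(t)|.$$
These depend only on $p_1$ and $w$, and $S(-t)=-S(t)$. The elements of $H$ sum to zero modulo $p_1$, so $S(t)\in\frac12+\Z$ and $d$ is odd.

Let $\theta$ be the character of $\F_q^*$ with $\theta(\gamma)=\zeta_N$, and let $g(\bar\theta)=\sum_{x\neq0}\bar\theta(x)\psi(x)$. We normalize this Gauss sum as
$$\alpha=p^{-(f-d)/2}g(\bar\theta).$$
The following is a standard consequence of Stickelberger's theorem; compare \cite{Mo,Wu}.

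\begin{lemma}\label{stick}
We have $\alpha\in O_K$ and $\alpha\bar\alpha=p^d$. There is a valuation $v$ of $K$ with $v(p)=1$ such that
\begin{equation}\label{val}
v(\sigma_t\alpha)=\frac d2+S(t)\qquad(t\in G).
\end{equation}
In particular $p\nmid\alpha$. Up to sign and conjugacy, $\alpha$ depends only on $(p,p_1)$.
\end{lemma}

\begin{proof}
Since $\theta$ is trivial on $\F_p^*$ and $g(\bar\theta^p)=g(\bar\theta)$, the Gauss sum lies in the subfield of $\Q(\zeta_N)$ of degree $w$, which is $K$. Its conjugates are $g(\bar\theta^t)=\sigma_tg(\bar\theta)$ for $t\in\Z_N^*$, and they have absolute value $p^{f/2}$. Stickelberger's theorem \cite[Ch.~11]{BEW} gives a valuation $v$ with $v(g(\bar\theta^t))=\sum_{i<f}\{tp^i/N\}$. The group $\langle p\rangle\leq\Z_N^*$ is the full preimage of $H$, and the sum of $\{y/N\}-\frac12$ over the lifts $y\in\Z_N$ of $x\in\Z_{p_1}^*$ is $\{x/p_1\}-\frac12$. This proves (\ref{val}), and hence integrality.

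Now let $\alpha'$ be another integer of $K$ with the stated properties. After conjugation it generates the same ideal as $\alpha$, and all conjugates of $\alpha'/\alpha$ have absolute value $1$. So $\alpha'/\alpha$ is a root of unity. It equals $\pm1$ because $K\neq\Q(\zeta)$.
\end{proof}

We view the characters of $G$ as Dirichlet characters modulo $p_1$. Exactly $n$ of them are odd. The sum $\sum_{t}\chi(t)S(t)$ vanishes for even $\chi$. For odd $\chi$ it is a generalized Bernoulli number, and \cite[Theorem 4.9]{Was} gives
\begin{equation}\label{bern}
\sum_{t\in G}\chi(t)S(t)=\frac i\pi\,\tau(\chi)L(1,\bar\chi),\qquad\text{where }\ \tau(\chi)=\sum_{x=1}^{p_1-1}\chi(x)\zeta^x.
\end{equation}
Let $M$ be the mean of $|L(1,\chi)|^2$ over the odd characters of $G$. Since $|\tau(\chi)|^2=p_1$ and $|S(t)|\leq d/2$, Parseval's identity yields
\begin{equation}\label{pars}
\tf<\frac{p_1}w\leq\frac{\pi^2d^2}{2M}.
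\end{equation}

We first show that the values of $S$ are almost always far apart.

\begin{proposition}\label{apart}
Fix $w$. For all primes $p_1\equiv w+1\pmod{2w}$ outside a set of density zero, we have $|S(s)-S(t)|>p_1^{1/4}$ for all distinct $s,t\in G$.
\end{proposition}

\begin{proof}
Let $\mathfrak P$ run over the primes of degree one of $F=\Q(\zeta_w)$ not dividing $w$, ordered by their norm $p_1$. Let $\chi$ be the $w$-th power residue symbol modulo $\mathfrak P$, regarded as a Dirichlet character modulo $p_1$. The letter $a$ runs over the $n$ odd integers between $0$ and $w$. Put $z_a=\tau(\chi^a)/\sqrt{p_1}$. If $p_1\equiv w+1\pmod{2w}$, then inverting (\ref{bern}) gives
\begin{equation}\label{diff}
S(s)-S(t)=\frac{i\sqrt{p_1}}{\pi w}\sum_a(\xi^a-\xi'^a)L(1,\bar\chi^a)z_a,
\end{equation}
where $\xi=\bar\chi(s)$ and $\xi'=\bar\chi(t)$ are distinct $w$-th roots of unity. Fix $\varepsilon>0$.

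{\it Step 1: truncating the $L$-values.} Let $L_y(\chi)=\prod_{\ell\leq y}(1-\chi(\ell)/\ell)^{-1}$, where $\ell$ runs over primes. We claim that for a sufficiently large fixed $y>w$,
\begin{equation}\label{trunc}
|L(1,\bar\chi^a)/L_y(\bar\chi^a)-1|\leq\varepsilon\quad\text{for all }a,
\end{equation}
outside a set of $\mathfrak P$ of upper density at most $\varepsilon$.

Consider $p_1\leq X$ and put $Y=(\log X)^4$. By \cite[Proposition 2.2]{GS}, all but $X^{1/2+o(1)}$ primitive characters of conductor at most $X$ satisfy $L(1,\cdot)=(1+o(1))L_Y(\cdot)$. Moreover
$$\log\frac{L_Y(\bar\chi^a)}{L_y(\bar\chi^a)}=\sum_{y<\ell\leq Y}\frac{\bar\chi^a(\ell)}{\ell}+O(1/y).$$
For distinct $\ell,\ell'$ in this range, the map $\mathfrak P\mapsto\bar\chi^a(\ell)\chi^a(\ell')$ is a ray class character of $F$ whose conductor has norm $(\log X)^{O(1)}$. It is nontrivial, because $\ell/\ell'$ has order $w$ in $F^*/F^{*w}$. By the Siegel--Walfisz theorem for $F$ \cite{Go}, its sum over $p_1\leq X$ is $O(X/\log^2X)$. Hence the displayed sum over $\ell$ has mean square at most $1/y+o(1)$. The claim follows from Chebyshev's inequality.

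{\it Step 2: the distribution of the $z_a$.} By Weil \cite{We}, the map $\Psi_a:\mathfrak P\mapsto z_a^w$ is the unitary normalization of an algebraic Hecke character of $F$. Let $\Lambda$ be the group of $k\in\Z^n$ for which $\Psi^k=\prod_a\Psi_a^{k_a}$ has finite order. The quotient $\Z^n/\Lambda$ is torsion free, so the annihilator $\T$ of $\Lambda$ in $(S^1)^n$ is a connected torus.

By Hecke's equidistribution theorem \cite[Ch.~XV]{Lang}, if $k\notin\Lambda$ then $\Psi^k$ has mean zero over the primes in any fixed ray class. Therefore every weak limit of the distribution of $(z_a^w)_a$ on a ray class is invariant under $\T$.

By Stickelberger's theorem, $\tau(\chi^a)^w$ has valuation $w-a$ at $\mathfrak P$. Thus $\Psi_a/\Psi_{a'}$ has infinite order for $a\neq a'$, and the coordinates $u_a$ are distinct characters of $\T$. For $c\neq0$ in $\mathbb C^n$, the function $\sum c_au_a$ is then real analytic and not identically zero on $\T$, so its zero set has Haar measure zero. Write $\|c\|=\sum|c_a|$. By compactness of the unit sphere,
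$$\omega(\varepsilon):=\sup_{\|c\|=1}\operatorname{meas}\Big\{u\in\T:\Big|\sum_ac_au_a\Big|\leq2\varepsilon\Big\}\longrightarrow0\quad\text{as }\varepsilon\to0.$$

{\it Step 3: conclusion.} Choose a modulus for which the values $\chi(\ell)$, $\ell\leq y$, are constant on ray classes. Fix a class and a pair $\xi\neq\xi'$. Then $c_a=(\xi^a-\xi'^a)L_y(\bar\chi^a)$ is a fixed vector, and $c_1\neq0$. Suppose that $p_1$ is large, that (\ref{trunc}) holds, and that (\ref{diff}) has absolute value at most $p_1^{1/4}$. Then $(z_a^w)_a$ lies in the closed set
$$B=\Big\{(x_a^w)_a:\ x\in(S^1)^n,\ \Big|\sum_ac_ax_a\Big|\leq2\varepsilon\|c\|\Big\}.$$
Each $b\in(S^1)^n$ has $w^n$ roots of order $w$, so the set $\{u\in\T:bu^w\in B\}$ has measure at most $w^n\omega(\varepsilon)$. Averaging over $b$, we see that every $\T$-invariant probability measure gives $B$ mass at most $w^n\omega(\varepsilon)$. By Step 2, the primes $\mathfrak P$ for which the conclusion fails have upper density at most $\varepsilon+w^{n+2}\omega(\varepsilon)$. Now let $\varepsilon\to0$.
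\end{proof}

For the classification we need an explicit lower bound for $M$. We follow the usual method for bounding relative class numbers from below (see Louboutin \cite{Lo}), keeping the Euler factors at the split prime $p$.

\begin{lemma}\label{mean}
Let $p_1>10^7$ and $\cL=\log p_1$. Put $Z=12$ if $n=2$, and $Z=\max\{6n,\cL\sqrt{p_1}/52\}$ if $n\geq3$. Then
$$M\geq\frac{4}{Z^{2/n}(1-1/p)^4\cL^2}.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the Legendre symbol modulo $p_1$, let $E=(1-1/p)^{-2n}$, and let $\kappa=\prod_{\chi\neq1}|L(1,\chi)|$ be the residue of $\zeta_K(s)$ at $s=1$. We first prove that
\begin{equation}\label{res}
\kappa\geq\frac{(1-\beta)E}3\qquad\text{if }\ 1-\frac1{n\cL}\leq\beta<1\ \text{ and }\ L(\beta,\varphi)\geq0.
\end{equation}
The discriminant of $K$ has absolute value $p_1^{2n-1}$. Put $A=p_1^{n-1/2}/(2\pi)^n$. Hecke's integral representation \cite[Ch.~XIII]{Lang} reads
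$$A^s\Gamma(s)^n\zeta_K(s)=\frac{A\kappa}{s(s-1)}+\int_1^\infty\Theta(x)(x^s+x^{1-s})\frac{dx}x.$$
Here $\Theta(x)=\sum_{\mathfrak a}\Phi(x\,\mathrm N\mathfrak a/A)$, and $\Phi$ is the positive function with Mellin transform $\Gamma(s)^n$. Non-real characters occur in conjugate pairs and $\zeta_{\Q}(\beta)<0$, so $\zeta_K(\beta)\leq0$.

Let $\Theta_p$ be the part of $\Theta$ coming from ideals of $p$-power norm. Its Mellin transform is $A^s\Gamma(s)^n(1-p^{-s})^{-2n}$ for $s>0$. Since $\beta>1/2$ and $\Gamma(\beta)\geq1$,
\begin{align*}
\frac{\kappa}{\beta(1-\beta)}&\geq\frac1A\int_0^\infty\Theta_p(x)(x^\beta-x^{1/2})\frac{dx}x\\
&\geq E\big(A^{\beta-1}-A^{-1/2}\pi^{n/2}(1+p^{-1/2})^{2n}\big).
\end{align*}
We have $A^{\beta-1}\geq1/e$ and $\beta>31/32$. The subtracted term is at most $p_1^{1/4}(13/\sqrt{p_1})^n<0.001$. This proves (\ref{res}).

Each of the $n-1$ nontrivial even characters satisfies $|L(1,\chi)|\leq\cL/2$, by Ramar\'e \cite{Ra}. Let $\Pi$ be the product of $|L(1,\chi)|$ over the odd characters. If $L(s,\varphi)$ has no zero in $[1-1/(n\cL),1)$, we take $\beta=1-1/(n\cL)$ and obtain $\Pi\geq E(2/\cL)^n/(6n)$.

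Otherwise let $\beta$ be such a zero. For $\beta\leq s\leq1$, we split the series for $L'(s,\varphi)$ at $p_1$ and apply partial summation to the tail. This gives
$$|L'(s,\varphi)|\leq e^{1/2}\big(\tfrac12\cL^2+1+\tfrac12\cL\big)<\cL^2.$$
Hence $L(1,\varphi)\leq(1-\beta)\cL^2$, and (\ref{res}) gives $\kappa\geq L(1,\varphi)E/(3\cL^2)$.

If $n$ is even, then $\varphi$ is even and $L(1,\varphi)$ cancels, leaving $\Pi\geq E(2/\cL)^n/12$. If $n$ is odd, then $L(1,\varphi)=\pi h/\sqrt{p_1}$, where $h$ is the class number of $\Q(\sqrt{-p_1})$. By Watkins \cite{Wat}, every imaginary quadratic field of discriminant below $-10^7$ has $h>100$. So $L(1,\varphi)>312/\sqrt{p_1}$ and $\Pi\geq52E(2/\cL)^n/(\cL\sqrt{p_1})$.

In every case $\Pi\geq E(2/\cL)^n/Z$, and the lemma follows from $M\geq\Pi^{2/n}$.
\end{proof}

\section{Cyclotomic classes and the number of eigenvalues}

There is a unique expansion $\alpha=\sum_{x\in\Z_{p_1}}a_x\zeta^x$ with $a_x\in\Z$ and $a_0=0$. The coefficient $a_x$ depends only on the $H$-orbit of $x$, and there are $w+1$ such orbits. The next lemma is the computation in \cite[Theorem 3.1]{GXY}, which was extended to general $w$ in \cite{Wu}.

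\begin{lemma}\label{eig}
We have $\nu=|\{a_x:x\in\Z_{p_1}\}|$. In particular $\nu$ depends only on $(p,p_1)$.
\end{lemma}

\begin{proof}
By orthogonality of characters,
$$\psi(\gamma^aD)=\frac1N\sum_{t\in\Z_N}g(\bar\theta^t)\sum_{i=0}^{N/p_1-1}\zeta_N^{t(a+i)}.$$
The term $t=0$ contributes $-1/p_1$, and the other multiples of $p_1$ contribute nothing. For the remaining $t$, the Gauss sum depends only on $t$ modulo $p_1$. Summing over a residue class modulo $p_1$ removes every $i$ except the one with $a+i=jN/p_1$ for some integer $j$. Every $j\in\Z_{p_1}$ arises as $a$ varies. The restricted eigenvalues are therefore
$$\frac1{p_1}\Big(-1+p^{(f-d)/2}\Tr_{\Q(\zeta)/\Q}(\alpha\zeta^{j})\Big),\qquad j\in\Z_{p_1}.$$
The trace equals $p_1a_{-j}-\sum_xa_x$, which proves the first assertion. The second follows from Lemma~\ref{stick}.
\end{proof}

Put $R=w^2\log p_1/\log p$. Let $\delta$ be a nonzero element of $O_K$. Since $p^{v(\delta)}$ divides its norm,
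\begin{equation}\label{norm}
\max_{t\in G}|\sigma_t\delta|\leq p_1^{jw}\quad\text{implies}\quad0\leq v(\delta)\leq jR.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Proposition~\ref{apart}, we may assume that any two of the $w$ values $S(t)$ differ by more than $w^2\log p_1/\log2$. They then differ by more than $R$, whatever $p$ is.

Suppose that $a_x=a_y$, where $x$ and $y$ lie in different $H$-orbits. The element $\delta=\Tr_{\Q(\zeta)/K}(\zeta^{-x}-\zeta^{-y})$ is nonzero, and its conjugates have absolute value at most $2\tf<p_1$. We have
$$\sum_{t\in G}\sigma_t(\alpha)\,\sigma_t(\delta)=p_1(a_x-a_y)=0.$$
By (\ref{val}) and (\ref{norm}), the term in which $S(t)$ is least has smaller valuation than every other term. This is impossible, so $\nu=w+1$.
\end{proof}

For Theorem~\ref{lower} we must allow values of $S$ to be close together. Arrange the elements of $G$ in increasing order of $S$, and cut the list wherever two consecutive values differ by more than $4R$. We call the pieces {\it blocks}. The map $T\mapsto-T$ permutes the blocks and reverses their order. Call a pair $(p,p_1)$ {\it small} if
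$$\sqrt{p_1}\leq182\,w^4(\log p_1)^2\qquad\text{and}\qquad p\leq p_1^{4w^2}.$$
For each $w$ there are finitely many small pairs.

\begin{lemma}\label{spec}
Suppose that $(p,p_1)$ is not small. For every odd non-real character $\chi$ of $G$, there is a block $T$ with $\sum_{t\in T}\chi(t)\neq0$.
\end{lemma}

\begin{proof}
Suppose that all these sums vanish. Then (\ref{bern}) is unchanged if we subtract a constant from $S$ on each block. As $L(1,\bar\chi)\neq0$, the function $S$ is not constant on every block. Its differences are integers, so $4R\geq1$, that is, $p\leq p_1^{4w^2}$.

On each block $S$ varies by at most $4wR$, so $\sqrt{p_1}\,|L(1,\bar\chi)|/\pi\leq4w^2R$. For a non-real primitive character modulo $p_1$ we have $|L(1,\bar\chi)|\geq1/(10\log p_1)$ by \cite{MST}. Since $40\pi/\log2<182$, the pair is small.
\end{proof}

Put $r=\nu-1$. Let $I_1,\dots,I_r$ be the sets on which $a_x$ takes its $r$ nonzero values, and put $\beta_i=\sum_{x\in I_i}\zeta^x\in O_K$. These elements span an $r$-dimensional $\Q$-space $W$, which contains $\alpha$.

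For $\beta\in K$ write $\iota(\beta)=(\sigma_t\beta)_{t\in G}\in K^G$. For a $\Q$-subspace $U$ of $K$, let $U_K$ be the $K$-span of $\iota(U)$. Then $\dim_KU_K=\dim_\Q U$.

\begin{lemma}\label{cut}
For every block $T$ there is $x\in W_K$ such that $x_t=0$ for all $t$ in the blocks above $T$, and $v(x_t/\sigma_t\alpha-1)>3R$ for all $t\in T$.
\end{lemma}

\begin{proof}
Let $T'$ be the union of the blocks above $T$. If it is empty, take $x=\iota(\alpha)$. Otherwise choose a nonsingular square submatrix of largest order in $(\sigma_t\beta_i)_{t\in T',\,i\leq r}$, and let $\Delta$ be its determinant. Under every embedding of $K$, the absolute values in a row sum to less than $p_1$. Hence $v(\Delta)\leq R$ by (\ref{norm}).

By Cramer's rule there is $y\in W_K$ which agrees with $\iota(\alpha)$ on the chosen rows and satisfies
$$v(y_t)\geq\min_{s\in T'}v(\sigma_s\alpha)-R\qquad(t\in G).$$
The chosen rows span all the rows indexed by $T'$, so $x=\iota(\alpha)-y$ vanishes on $T'$. For $t\in T$, equation (\ref{val}) gives $v(y_t)>v(\sigma_t\alpha)+3R$.
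\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(1)]
Assume that $(p,p_1)$ is not small. Let $U$ be the $\Q$-span of the elements $\beta_i\bar\beta_j-\bar\beta_i\beta_j$, and choose a basis $\delta_1,\dots,\delta_\rho$ among them. Then $\rho\leq\binom r2$, and $\rho\leq n$ because these elements are purely imaginary. For a block $T$ put $e_T=1_T-1_{-T}\in\Z^G$. We claim that $e_T\in U_K$.

Let $x$ and $x'$ be the vectors given by Lemma~\ref{cut} for $T$ and $-T$ respectively. By bilinearity, the vector
$$z=p^{-d}\big(x_tx'_{-t}-x_{-t}x'_t\big)_{t\in G}$$
lies in $U_K$. If $t$ is above $T$, then $x_t=0$. If $t$ is below $T$, then $-t$ is above $-T$, so $x'_{-t}=0$. If $t\in T$, then $v(p^{-d}x_tx'_{-t}-1)>3R$, because $\sigma_t(\alpha)\sigma_{-t}(\alpha)=p^d$. Thus every entry of $e_T-z$ has valuation greater than $3R$.

Consider a minor of order $\rho+1$ of the matrix with columns $\iota(\delta_1),\dots,\iota(\delta_\rho),e_T$. It is unchanged when $e_T$ is replaced by $e_T-z$, so its valuation exceeds $3R$. It also lies in $O_K$, and its conjugates have absolute value at most $w^w(2p_1^2)^w\leq p_1^{3w}$. By (\ref{norm}) it is zero. This proves the claim.

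For $s\in G$, the semilinear map $(y_t)_t\mapsto(\sigma_s y_{s^{-1}t})_t$ fixes $\iota(U)$ pointwise, so it preserves $U_K$. On rational vectors it acts by translation. Hence $U_K$ contains all translates of all the vectors $e_T$, and these translates have rank at most $\rho$. Their rank is the number of characters $\chi$ with $\sum_te_T(t)\chi(t)\neq0$ for some $T$. By Lemma~\ref{spec}, all $2\lfloor w/4\rfloor$ odd non-real characters have this property. Therefore
$$r(r-1)\geq4\lfloor w/4\rfloor.$$
It follows that $r\geq3$, and then that $r^2\geq w-2+r>w$.
\end{proof}

For the second part we reduce modulo the ramified prime $p_1$. The final determinant argument is the one used by Evans and Isaacs \cite{EI} for roots of unity of prime order.

\begin{proof}[Proof of Theorem~\ref{lower}(2)]
Let $w$ be a power of $2$. Assume that $p_1>w^{w^2}$ and $\sqrt{p_1}>182w^4(\log p_1)^2$, and suppose that $r\leq n$.

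By Lemma~\ref{spec} there are at least two blocks, so the lowest block $T$ is disjoint from $-T$. Lemma~\ref{cut} gives a nonzero vector of $W_K$ vanishing outside $T$. Let $s$ generate $G$, so that $s^n=-1$. For $0\leq i<r$ we can choose $j_i\in\{i,i+n\}$ with $s^{j_i}\notin T$. Then the $r\times r$ matrix $(\sigma_s^{j_i}\beta'_k)$ is singular for every basis $\beta'_1,\dots,\beta'_r$ of $W$.

Write $p_1O_K=\mathfrak q^w$. The image of $W\cap O_K$ in $O_K/\mathfrak q^w$ has dimension $r$ over $\F_{p_1}$. Lifting an echelon basis, we may take the $\beta'_k$ to have distinct $\mathfrak q$-adic valuations $e_k$ with $0\leq e_k<w$. Since $\mathfrak q$ is totally and tamely ramified, there is $\xi\in\F_{p_1}^*$ of order $w$ such that
$$\sigma_s^j(\beta'_k)/\beta'_k\equiv\xi^{je_k}\pmod{\mathfrak q}\qquad\text{for all }j,k.$$
Hence $\det(\xi^{j_ie_k})=0$ in $\F_{p_1}$, and $p_1$ divides the norm of $\Delta=\det(\zeta_w^{j_ie_k})$. This norm is at most $w^{w^2}$, so $\Delta=0$.

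On the other hand, $\det(X_k^{j_i})=P(X_1,\dots,X_r)\prod_{k<k'}(X_{k'}-X_k)$, where $P$ has integer coefficients and
$$P(1,\dots,1)=\prod_{i<i'}\frac{j_{i'}-j_i}{i'-i}.$$
In each factor the numerator and denominator are congruent modulo the $2$-power $n$, and $0<i'-i<n$. So $P(1,\dots,1)$ is odd. Reduction modulo $1-\zeta_w$ shows that $P(\zeta_w^{e_1},\dots,\zeta_w^{e_r})\neq0$. As the $\zeta_w^{e_k}$ are distinct, we get $\Delta\neq0$. This contradiction proves that $r\geq n+1$.
\end{proof}

\begin{example}
Both $\nu=3$ and $\nu=4$ occur in index $4$. Take $p_1=29$, so that $H=\{1,7,16,20,23,24,25\}$ and $d=1$. With $\eta=\sum_{h\in H}\zeta^h$, one checks that
$$|\eta-1|^2=7,\qquad|2\eta+\sigma_8\eta-1|^2=23.$$
The group $G$ permutes transitively the four ideals $\mathfrak a$ with $\mathfrak a\bar{\mathfrak a}=(p)$. Up to sign and conjugacy, these two elements are therefore $\alpha$ for $p=7$ and for $p=23$. Lemma~\ref{eig} gives $\nu=3$ and $\nu=4$ respectively.
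\end{example}

\section{Classification of the strongly regular Cayley graphs}

When $\nu=2$, the number $\alpha$ is, up to sign, a character sum of a cyclic difference set; see \cite{SW,Wu}. We need the resulting conditions in the following form.

\begin{lemma}\label{param}
Suppose that $\nu=2$. There is a positive divisor $u$ of $p^d-1$ such that, with $k=p^d+(p^d-1)/u$,
\begin{equation}\label{shape}
p_1=(u+1)k+1=(u+2)p^d+\frac{p^d-1}u=\frac{(u+1)^2p^d-1}{u}.
\end{equation}
Moreover $\tf$ divides $k$ or $u+1$, and $4p^d-1\leq p_1\leq p^{2d}+p^d+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{eig}, we have $\alpha=c\sum_{x\in I}\zeta^x$, where $c\in\Z$ and $I$ is a union of cosets of $H$. Since $\alpha\bar\alpha=p^d$ and $p\nmid\alpha$, we have $c=\pm1$. Taking the trace of $\alpha\bar\alpha$ gives
$$|I|\,(p_1-|I|)=(p_1-1)p^d.$$
One of the two factors on the left is prime to $p$; call it $k$. Then $p_1-k=(u+1)p^d$ and $p_1-1=(u+1)k$ for some integer $u\geq0$. Subtraction gives $u(k-p^d)=p^d-1$. This yields (\ref{shape}) and the bounds on $p_1$. Finally, $k\equiv0$ or $1\pmod{\tf}$, and $\tf$ divides $p_1-1=(u+1)k$.
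\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By Lemma~\ref{eig} we may take $m=1$. The listed pairs are then subfield or sporadic examples from \cite{SW}, so they give strongly regular graphs. For $p_1\leq10^5$, the converse is the computer verification of Conjecture~\ref{conj} in \cite[Section 4]{SW}.

Assume now that $\nu=2$, that $p_1>10^5$, and that $w\leq100$ or $\tf\geq\cL^4/4$, where $\cL=\log p_1$. We derive a contradiction.

\medskip
{\it Case I: $p_1>10^7$.} Lemma~\ref{param} gives $d\leq\cL/\log p$. Every prime $p$ satisfies $(1-1/p)^2/\log p<0.4046$, the maximum being at $p=3$. Combining (\ref{pars}) with Lemma~\ref{mean}, we obtain
\begin{equation}\label{key}
p_1\leq0.404\,nZ^{2/n}\cL^4.
\end{equation}
For $n=2$ this says $p_1<10\cL^4$, which is false.

Put $Z_0=\cL\sqrt{p_1}/52$. Since $Z_0<p_1^{0.51}$, we have $Z_0^{2/(5\cL)}<1.23$. If $3\leq n\leq5\cL$, then $Z=Z_0$. The function $xZ_0^{2/x}$ is convex, so evaluation at $x=3$ and $x=5\cL$ bounds the right side of (\ref{key}) by
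$$\max\{0.088\,p_1^{1/3}\cL^{14/3},\ 2.5\,\cL^5\}.$$
At $p_1=10^7$ this is less than $8.2\cdot10^6$, and its ratio to $p_1$ decreases from there on. So (\ref{key}) fails again.

Thus $n>5\cL>80$. Then $w>100$ and $Z^{2/n}<1.23$. Now (\ref{key}) gives $\tf<p_1/(2n)<\cL^4/4$, a contradiction.

\medskip
{\it Case II: $10^5<p_1\leq10^7$.} By Languasco \cite[Theorem 2]{La}, every nontrivial character modulo an odd prime at most $10^7$ satisfies $|L(1,\chi)|>0.1988$. Together with (\ref{pars}) and our hypothesis, this gives
\begin{equation}\label{window}
1000\leq\min\Big\{\frac{p_1-1}{100},\ \frac{\cL^4}4\Big\}\leq\tf<125d^2.
\end{equation}
Hence $d\geq3$, and $p_1\leq\max\{12500d^2,\exp((500d^2)^{1/4})\}$. Recall that $d$ is odd. The bounds on $p_1$ in Lemma~\ref{param} leave the following possibilities.
$$\begin{array}{ccc}
\hline
d&\text{upper bound for }p_1&p\\ \hline
3&112500&7,11,13,17,19,23,29\\
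5&312500&5,7\\
7&612500&3,5\\
9&1.5\cdot10^6&2,3\\
11&6.5\cdot10^6&2,3\\
13&10^7&2,3\\
15,17,19,21&10^7&2\\ \hline
\end{array}$$
If $u+1=p^a$, then $a\leq d$ and $p_1\mid p^{d+2a}-1$ by (\ref{shape}). This gives $\tf\leq3d\leq63$, contrary to (\ref{window}). Running through the other divisors $u$ of $p^d-1$, we find exactly thirteen triples for which (\ref{shape}) lies in the required range.
$$\begin{array}{ll|lll}
\hline
(p,d,u)&p_1&(p,d,u)&p_1&k\\ \hline
(23,3,7)&13\cdot8557&(5,5,44)&143821&4\cdot17\cdot47\\
(29,3,2)&2\cdot54875&(5,5,71)&228169&3169\\
(5,7,1)&11\cdot28409&(3,9,13)&296759&11\cdot41\cdot47\\
(5,7,2)&2\cdot175781&(2,11,89)&186391&19\cdot109\\
(3,11,1)&11\cdot64417&(2,15,151)&5013721&9\cdot5\cdot733\\
(3,11,23)&11\cdot403307&(2,15,217)&7176343&3\cdot10973\\
(3,13,1)&71\cdot89821&&&\\ \hline
\end{array}$$
On the left, $p_1$ is composite. On the right we have $u+1<1000$, so Lemma~\ref{param} shows that $\tf$ is an odd divisor of $k$. The only such divisor satisfying (\ref{window}) is $\tf=2071$, for $(p,p_1)=(2,186391)$. But $2^{2071}\equiv141735\not\equiv1\pmod{186391}$. This contradiction completes the proof.
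\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Let $w=4$ and suppose that $p_1=(p^{\tf}-1)/(p^a-1)$. The integer $\tf/a$ is odd and greater than $1$, so
$$4\tf+1=p_1>p^{\tf-a}\geq2^{2\tf/3}.$$
Thus $\tf\in\{3,5,7\}$ and $a=1$. For $\tf=5$ or $7$ we would have $p_1\geq2^{\tf}-1>4\tf+1$. So $\tf=3$ and $(p,p_1)=(3,13)$. As $(11,43)$ has index $6$, the first assertion follows from Theorem~\ref{class}. The other two are the case $w=4$ of Theorem~\ref{lower}(1) and Theorem~\ref{generic}.
\end{proof}

\end{document}
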